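\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\LD}{L\delta}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Lipschitz distortion and rational homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the least Lipschitz constant of a homotopy class in a finite complex with arbitrary fundamental group. We prove that, up to a bounded multiple of the class and a polylogarithmic factor, it depends only on the rational homotopy type. In particular, the exponent of Lipschitz distortion is a rational invariant. A power of the logarithm is unavoidable; this proves Manin's conjecture that Lipschitz distortion detects torsion. As an application, we characterize the complexes without Lipschitz distortion among those whose fundamental group is hyperbolic relative to virtually abelian subgroups.
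\end{abstract}
\maketitle

Quantitative homotopy theory, as proposed by Gromov \cite{GrMS,GrQHT}, asks how much geometry is needed to realize the objects whose existence algebraic topology guarantees. For a finite complex $X$ with a piecewise linear metric, the basic quantity is the \emph{Lipschitz norm} $|\alpha|$ of a class $\alpha\in\pi_n(X)$, the infimum of the Lipschitz constants of its based representatives. The \emph{Lipschitz distortion} of $\alpha$ is
$$\LD_\alpha(L)=\sup\{m : |m\alpha|\le L\}.$$
Similarly, for a finite-dimensional normed subspace $V\subseteq\pi_n(X)\otimes\Q$, we let $\LD_V(L)$ be the supremum of $\|\alpha\otimes1\|$ over classes with $\alpha\otimes 1\in V$ and $|\alpha|\le L$. The growth of these functions is a homotopy invariant of $X$.

When $X$ is simply connected, these functions are studied through rational homotopy theory \cite{Plato,BM,BGM}. This is possible because the torsion in each homotopy group is finite. Once $\pi_1X$ is infinite, the higher homotopy groups can contain infinitely much torsion, and it is no longer clear that the rational homotopy type has anything to say.

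The study of this situation was begun by Manin \cite{Man}. Following him, call a map a \emph{rational equivalence} if it induces isomorphisms on $\pi_1$ and on $\pi_j\otimes\Q$ for all $j\ge2$. He showed that \emph{volume distortion}, in which the Lipschitz constant of a sphere is replaced by its volume, is invariant under rational equivalence. This allowed him to classify the finite complexes with no volume distortion. He asked for analogous results about Lipschitz distortion, but expected the first step to fail.

His candidate counterexample is the following. Let $Z$ be obtained from the $2$-skeleton of $T^3$ by attaching a $3$-cell along twice the usual attaching map, and let $\ph:Z\to T^3$ be the natural map. Let $X_0\to T^4$ be an $S^3$-bundle whose Euler class is a generator, and let $Y_0$ be its pullback along $\id\times\ph:S^1\times Z\to T^4$. The map $Y_0\to X_0$ is a rational equivalence.

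\begin{conj}[Manin {\cite[Example 2.7]{Man}}]
The class of the fiber has asymptotically different Lipschitz distortion in $X_0$ and in $Y_0$.
\end{conj}

In this paper we determine how far Lipschitz distortion is from being a rational invariant. Our main theorem says that torsion never costs more than a power of a logarithm. It makes no assumption on the fundamental group or on its action.

\begin{thmA}\label{A}
Let $X$ and $Y$ be finite complexes, let $X\to W\leftarrow Y$ be rational equivalences, and let $n\ge2$. There are an integer $q\ge1$ and a constant $C$ with the following property. If $\beta\in\pi_n(Y)$ and $L\ge\max\{|\beta|,2\}$, then some $\alpha\in\pi_n(X)$ has the same image in $\pi_n(W)$ as $q\beta$ and satisfies
$$|\alpha|\le CL(\log L)^{n-1}.$$
Moreover, if $\alpha\in\pi_n(X)$ and $\beta\in\pi_n(Y)$ are any classes with the same image in $\pi_n(W)\otimes\Q$, then for some $C'$ and all $L\ge2$,
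$$\LD_\beta(L)\le\LD_\alpha\bigl(C'L(\log L)^{n-1}\bigr).$$
The same holds for corresponding finite-dimensional subspaces.
\end{thmA}

The roles of $X$ and $Y$ are symmetric. Hence the upper and lower limits of $\log\LD_\alpha(L)/\log L$ are rational homotopy invariants of arbitrary finite complexes. On the other hand, the conjecture is true.

\begin{thmA}\label{B}
The class of the fiber has Lipschitz distortion of order $L^4$ in $X_0$, while in $Y_0$ its distortion satisfies
$$\frac{L^4}{(\log L)^{8}}\lesssim\LD(L)\lesssim\frac{L^4}{(\log L)^{1/2}}.$$
\end{thmA}

Thus already for $n=3$ and $\pi_1=\Z^4$, the factor $(\log L)^{n-1}$ in Theorem \ref{A} cannot be replaced by $o((\log L)^{1/8})$.

A logarithmic loss does no harm when the gain is polynomial, so Theorem \ref{A} and its proof also lead to statements with no logarithms in them. Say that $X$ has \emph{no Lipschitz distortion} if $\LD_V(L)=O(L^n)$ for all $n\ge2$ and all finite-dimensional $V\subseteq\pi_n(X)\otimes\Q$. Say that it has \emph{no volume distortion} if the corresponding functions of volume are all linearly bounded. A finite-dimensional representation is \emph{elliptic} if, over $\R$, it preserves an inner product.

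\begin{thmA}\label{C}
Let $X$ be a finite complex whose fundamental group $\Gamma$ is hyperbolic relative to finitely many virtually abelian subgroups. The following are equivalent:
\begin{enumerate}
\item $X$ has no Lipschitz distortion;
\item $X$ has no volume distortion;
\item the universal cover $\tilde X$ is rationally a finite product of odd-dimensional spheres, the action of $\Gamma$ on $H_*(\tilde X;\Q)$ is elliptic, and the rational Postnikov tower of $X$ splits over every subgroup $\Z^d\subseteq\Gamma$.
\end{enumerate}
\end{thmA}

Splitting means that the twisted $k$-invariants, called Euler classes in \cite{Man}, vanish; see Section \ref{S:C}. The theorem applies to hyperbolic groups, virtually abelian groups, and fundamental groups of cusped hyperbolic manifolds. For these groups it is the Lipschitz counterpart of the main theorem of \cite{Man}. The implications $(2)\Rightarrow(1)\Rightarrow(3)$ hold for every $\Gamma$.

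\subsection*{Examples and methods}
Both the difficulty and its resolution can be seen in the complex $Z$. A map $\R^3\to\R^3$ that factors through $\tilde Z$ covers the unit cubes of the target in adjacent pairs. So it cannot be close to an invertible affine map on any large ball, since it would then have odd degree over most of the image. But a Lipschitz map is close to affine at most locations and scales. Its Jacobian must therefore be small on average, and this gives Theorem \ref{B}.

To cover a cube of side $2^m$ twice by a map to $\tilde Z$, one should instead bring the two sheets together gradually. Twice the boundary of a cube is homotopic, within the $2$-skeleton, to the sum of twice the boundaries of its eight dyadic subcubes. We perform this homotopy at each of the $m$ scales. The multiplicity stays equal to $2$, and the homotopies can be squeezed into thin walls, so their costs add rather than multiply.

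For a general rational equivalence we build a replacement for $\tilde Z$: a thickening of the cubical grid in the \emph{domain}, whose cells are attached by highly divisible maps. It has two properties. Maps from the grid to $Y$ induce maps from the thickening to $X$, cube by cube. And the thickening maps to that of the subdivided grid with no increase in multiplicity. Since the construction is local, the fundamental group of the target plays no role in it.

\subsection*{Related work and further directions}
For simply connected targets, quantitative rational invariance is developed in \cite{CMW,Plato}. Hansen \cite{Han} extends the shadowing principle of \cite{Plato} to nilpotent targets. Manin and Prywes \cite{MP} show that, for closed nilpotent manifolds, the existence of a Lipschitz map from $\R^n$ of positive asymptotic degree is a rational invariant. In all of these settings the homotopy groups are finitely generated. That torsion can obstruct positive asymptotic degree when $\pi_1=\Z^n$ is due to Gromov \cite[2.45]{GrMS}; see also \cite[\S1.2]{MP}. This is the qualitative antecedent of Theorem \ref{B}.

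Two of our techniques are adapted from Berdnikov, Guth and Manin \cite{BGM}, who met logarithms of a different origin in the study of formal manifolds. These are the compression of an iterated map into layers (Lemma \ref{layers}) and the use of $L^2$ orthogonality to select a scale (Section \ref{S:B}). Working with finitely many local models and rounding primitives of cocycles are ideas from \cite{FW,CDMW,Guth,Plato}. The spectral sequence in Section \ref{S:C} is used for hyperbolic groups in \cite[\S6]{Man}.

We do not determine the best power of the logarithm in Theorem \ref{A}. We also leave open whether conditions (1) and (2) of Theorem \ref{C} are equivalent for all fundamental groups.

\subsection*{Outline of the paper}
Section \ref{S:pre} fixes conventions. Section \ref{S:model} constructs the thickened grid, and Section \ref{S:A} uses it to prove a lifting theorem and Theorem \ref{A}. Section \ref{S:B} proves Theorem \ref{B}. In Section \ref{S:C} we apply the lifting theorem to rational Postnikov towers and prove Theorem \ref{C}.

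\section{Preliminaries}\label{S:pre}

Target spaces are connected and based, $n\ge2$, and $I=[0,1]$. The letter $C$ denotes constants which may depend on the spaces but not on the map or its scale.

\subsection*{Relative homotopy}
For a map $\phi:A\to B$, elements of $\pi_j(\phi)$ are represented by pairs $(a,b)$, with $a:\partial I^j\to A$ and $b:I^j\to B$ extending $\phi a$. A square which commutes up to a specified homotopy induces a homomorphism of these groups; the homotopy is attached to $b$ as a collar. We use Serre's relative Hurewicz theorem \cite[9.6.21]{Spa}: if $A$ and $B$ are simply connected and $H_i(\phi;\Q)=0$ for $i<j$, then $\pi_j(\phi)\otimes\Q\cong H_j(\phi;\Q)$.

A map is \emph{rationally $n$-connected} if it induces an isomorphism on $\pi_1$ and its relative homotopy groups are torsion in degrees $2$ through $n$. We need one finiteness result.

\begin{lem}[{\cite[Corollary 1.7, and Corollary 1.9 with its proof]{Man}}]\label{finite}
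Let $X\to W\leftarrow Y$ be rational equivalences with $X$ and $Y$ finite. They factor through a rational equivalence $W'\to W$ such that $W'$ has finite $(n+2)$-skeleton. The kernel of $\pi_n(X)\to\pi_n(W')$ is annihilated by a positive integer.
\end{lem}

\subsection*{Metrics}
A \emph{metric complex} is a finite CW complex with characteristic maps $\chi:I^j\to P$ whose restrictions to $\partial I^j$ are Lipschitz maps to the $(j-1)$-skeleton. Each skeleton carries the path metric induced by its cubes. Thus a map $G$ out of $P$ is $\lambda$-Lipschitz exactly when every $G\chi$ is.

We use the standard fact that a map from a compact polyhedron to a metric complex, Lipschitz on a subpolyhedron, is homotopic relative to that subpolyhedron to a Lipschitz map. (One inducts on cells, smoothing the map over the middle of the last cell and collapsing the rest of that cell to its boundary.) In particular, homotopy equivalences change Lipschitz norms by bounded factors, and we may take our finite targets to be simplicial.

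\subsection*{Mosaic maps}
A \emph{grid complex} is a finite subcomplex of dimension at most $n$ of the unit cubical grid in $\R^{n+1}$. Each $j$-cube is identified with $I^j$ by translating it and omitting the constant coordinates. These identifications are compatible with faces. For a grid complex $K$, let $2K$ be its image under $x\mapsto2x$, divided into unit cubes. Set
$$Q_m=\partial[0,2^m]^{n+1},$$
an $n$-sphere based at the origin.

\begin{defn}[cf.~\cite{Plato}]
Let $\mathcal F$ be a finite set of maps $I^j\to Y$, $0\le j\le n$, closed under restriction to faces. A map from a grid complex to $Y$ is \emph{$\mathcal F$-mosaic} if its restriction to each cube belongs to $\mathcal F$.
\end{defn}

Triangulate each $j$-cube in the standard way, into $j!$ ordered simplices. If $Y$ is a finite simplicial complex, there are finitely many simplicial maps $I^j\to Y$. By simplicial approximation, there is thus a single $\mathcal F$ such that every class of norm at most $L$ has a based $\mathcal F$-mosaic representative $Q_m\to Y$ whenever $2^m\ge C(L+1)$.

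\section{A self-similar model of the grid}\label{S:model}

The \emph{windows} of $I^j$ are the $2^j$ products of the intervals $[\frac18,\frac38]$ and $[\frac58,\frac78]$. The \emph{frame} is the closure of their complement.

\begin{defn}
A map $\rho:P\to P'$ of metric complexes is a \emph{subdivision map} if it takes vertices to vertices and, for the characteristic map $\chi$ of each $j$-cell with $j\ge1$,
\begin{itemize}
\item on each window, $\rho\chi$ is the homothety onto $I^j$ followed by the characteristic map of a $j$-cell of $P'$;
\item on the frame, $\rho\chi$ is a Lipschitz map to the $(j-1)$-skeleton of $P'$.
\end{itemize}
\end{defn}

For example, take the monotone map $I\to[0,2]$ which sends the two windows affinely onto $[0,1]$ and $[1,2]$. Applying it in each coordinate of each cube gives a subdivision map $D:K\to2K$, homotopic to the dilation.

A rational equivalence need not be surjective on $\pi_2$, and to allow for this we need some extra spheres. Let $K^+$ be $K$ with a $2$-sphere $s_c$ attached at the least vertex of each square $c$. Extend $D$ to a subdivision map $K^+\to(2K)^+$ as follows. The four windows of $s_c$ go with degree one to the four spheres of $(2c)^+$, and the frame goes to the $1$-skeleton of $2c$. We make the same choice for every square.

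\begin{prop}\label{model}
Let $(Y,X)$ be a rationally $n$-connected CW pair in which $X$ is a finite simplicial complex. Let $\mathcal F$ be a finite set of maps to $Y$ as above, whose members of dimension at most one are Lipschitz maps to $X$. To each grid complex $K$ one can assign a metric complex $P(K)$ with $2$-skeleton $(K^{(2)})^+$, with the following properties.
\begin{enumerate}
\item There is a map $\pi:P(K)\to K^+$ which is the identity on the $1$-skeleton and an isomorphism on rational homology.
\item There are a subdivision map $\rho:P(K)\to P(2K)$ and a homotopy $\Theta:\pi\rho\simeq D\pi$.
\item For each $\mathcal F$-mosaic map $f:K\to Y$ there are an extension $f^+:K^+\to Y$, a map $F:P(K)\to X$, and a homotopy $\Xi:F\simeq f^+\pi$ in $Y$.
\end{enumerate}
The homotopies are stationary on the $1$-skeleton. The Lipschitz constants of the attaching maps, of $\rho$ on frames, and of $F$ are bounded independently of $K$ and $f$.
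\end{prop}

\begin{proof}
The construction is local, in the following sense. For each cube $c$, the complex $P(c)$, the map $\pi:P(c)\to c^+$, the map $\rho:P(c)\to P(2c)$, and the homotopy $\Theta:P(c)\times I\to(2c)^+$ will be copies of standard data depending only on $\dim c$. The restrictions of $f^+$, $F$ and $\Xi$ over $c$ will depend only on $f|_c$. All of these will be compatible with faces. Only finitely many choices are then involved, so the Lipschitz bounds are automatically uniform.

Suppose first that $\dim K\le2$. Put $P(K)=K^+$ and $\rho=D$, and let $F=f$ on the $1$-skeleton. Let $u:I^2\to Y$ belong to $\mathcal F$. Its boundary is nullhomotopic in $Y$ and hence in $X$, so it has a Lipschitz filling $u_X:I^2\to X$. Let $\theta_u=[u]-[u_X]\in\pi_2(Y)$ be the difference class. Since $\pi_2(Y,X)$ is torsion, there is a single integer $t\ge1$ such that every $t\theta_u$ comes from $\pi_2(X)$.

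On a square $c$, let $\pi$ be a map $c\to c^+$ which is the identity on $\partial c$ and has degree $-1$ on $s_c$. On $s_c$, let $\pi$ be a self-map of degree $t$. This gives (1). If $f|_c=u$, let $f^+|_{s_c}$ represent $\theta_u$, let $F|_c=u_X$, and let $F|_{s_c}$ be a Lipschitz map to $X$ representing $t\theta_u$. This gives (3).

Finally, $(2c)^+$ is homotopy equivalent to a wedge of four $2$-spheres. On $c$, both $\pi\rho$ and $D\pi$ have degree $-1$ over each sphere; on $s_c$, both have degree $t$ over each. So they are homotopic relative to the $1$-skeleton, which gives (2).

Now let $j\ge3$ and suppose that everything is defined in dimensions less than $j$. Let $c=I^j$, let $c_v$ be the $2^j$ top cubes of $2c$, and let $N$ be the $(j-1)$-skeleton of $2c$. Composing $\pi$ with inclusions gives maps
$$\phi:P(\partial c)\to c^+,\qquad \psi:P(N)\to(2c)^+$$
between simply connected spaces. By (1), their rational homology is that of the pairs $(c^+,(\partial c)^+)$ and $((2c)^+,N^+)$, which is concentrated in degree $j$. Hence
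$$\pi_j(\phi)\otimes\Q=\Q[c],\qquad \pi_j(\psi)\otimes\Q=\bigoplus_v\Q[c_v].$$
Choose $\xi\in\pi_j(\phi)$ of infinite order. It determines the following elements, each of which depends additively on $\xi$.
\begin{itemize}
\item Identifying $c$ with $c_v$ gives $\xi_v\in\pi_j(\psi)$.
\item The triple $(\rho,D,\Theta)$ sends $\xi$ to some $\xi'\in\pi_j(\psi)$. The homotopy $\Theta$ takes place in $N^+$ and $D_*[c]=\sum_v[c_v]$. Therefore $\xi'-\sum_v\xi_v$ is torsion.
\item For each $u:c\to Y$ in $\mathcal F$, the triple $(F,u^+,\Xi)$ sends $\xi$ to some $\xi_u\in\pi_j(Y,X)$. This is torsion by hypothesis.
\end{itemize}
There are finitely many $u$. After replacing $\xi$ by a positive multiple, we may therefore assume that
\begin{equation}\label{kill}
\xi'=\sum_v\xi_v\qquad\text{and}\qquad\xi_u=0\text{ for all }u.
\end{equation}

Represent $\xi$ by a pair $(a,b)$ with $a$ Lipschitz. For each $j$-cube, attach one $j$-cell along $a$ and extend $\pi$ over it by $b$. The five lemma gives (1). The equation $\xi_u=0$ says that $F$ and $\Xi$ extend over the new cell, and we may take the extension of $F$ to be Lipschitz. This gives (3).

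It remains to extend $\rho$ and $\Theta$. The frame of $I^j$ deformation retracts onto the boundaries of the windows together with a tree joining them. So there is a map $\nu:I^j\to P(2c)$ which sends the windows to the $2^j$ new cells in the prescribed way and sends the frame to $P(N)$. The pair $(\nu|_{\partial I^j},\pi\nu)$ represents $\sum_v\xi_v$, which equals $\xi'$ by \eqref{kill}.

We may thus insert a homotopy in $P(N)$ into a collar of $\partial I^j$ to arrange two things. First, $\nu|_{\partial I^j}=\rho a$. Second, $\pi\nu$ is homotopic in $(2c)^+$, relative to the boundary, to $Db$ with the collar $\Theta a$ attached. We may also make $\nu$ Lipschitz on the frame, as a map to $P(N)$. Define $\rho$ on the new cell to be $\nu$. The homotopy just described extends $\Theta$, which gives (2).
\end{proof}

\section{Rational invariance}\label{S:A}

Iterating a subdivision map multiplies Lipschitz constants by at least $4$ at each step, whereas the scale only doubles. We correct this by enlarging the windows until they almost fill the cube, following the idea of \cite[\S3]{BGM}.

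\begin{lem}\label{layers}
Let $m\ge8$, let $P_0,\dots,P_m$ be metric complexes of dimension at most $n$ with subdivision maps $\rho:P_i\to P_{i+1}$, and let $F:P_m\to X$. Suppose that $F$, the attaching maps, and the restrictions of the maps $\rho\chi$ to frames are all $\Lambda$-Lipschitz. Then $F\rho^m$ is homotopic, relative to the vertices, to a map with Lipschitz constant at most $C(n,\Lambda)\,2^mm^{n-1}$.
\end{lem}

\begin{proof}
We construct maps $G_i:P_i\to X$ with $G_m=F$, and homotopies $H_{i,s}$, $0\le s\le1$, from $G_{i+1}\rho$ to $G_i$. On the $j$-skeleton, $j\ge1$, both $G_i$ and $H_i$ will have Lipschitz constant at most $C_j2^{m-i}m^{j-1}$. The map $G_0$ then proves the lemma.

On vertices, take $G_i=G_{i+1}\rho$ and $H_i$ stationary. We proceed by induction on $j$ and, for fixed $j$, by descending induction on $i$. Let $\lambda_{i+1}$ be the largest Lipschitz constant of $G_{i+1}$ on a $j$-cell. Let $\mu=C_{j-1}2^{m-i}m^{j-2}$, which bounds $G_i$, $G_{i+1}$ and $H_i$ on the $(j-1)$-skeleta; for $j=1$ take $\mu=0$.

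Fix a $j$-cell $\chi$ of $P_i$ and put $\Phi=G_{i+1}\rho\chi$. This map is $4\lambda_{i+1}$-Lipschitz on each window and $C\mu$-Lipschitz on each component of the frame.

Let $\epsilon=1/m$, and let $h:I\to I$ be the piecewise linear homeomorphism sending
$$0,\ \epsilon,\ \tfrac12-\epsilon,\ \tfrac12+\epsilon,\ 1-\epsilon,\ 1\qquad\text{to}\qquad 0,\ \tfrac18,\ \tfrac38,\ \tfrac58,\ \tfrac78,\ 1.$$
Apply $h_s=(1-s)\id+sh$ in each coordinate, and set $\Phi_s=\Phi h_s$. On the intervals $[\epsilon,\frac12-\epsilon]$ and $[\frac12+\epsilon,1-\epsilon]$, the slope of $h_s$ is at most $1$. On the other three intervals the slope is at most $m$, and every $h_s$ maps them into $[0,\frac18]\cup[\frac38,\frac58]\cup[\frac78,1]$. Thus a point at which $h_s$ is steep in some coordinate is sent to the frame. We obtain the following bounds.
\begin{enumerate}
\item[(a)] The map $(x,s)\mapsto\Phi_s(x)$ is $C(\lambda_{i+1}+m\mu)$-Lipschitz.
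\item[(b)] The map $\Phi_1$ has Lipschitz constant at most $\max\{2\lambda_{i+1}/(1-4\epsilon),\,Cm\mu\}$.
\item[(c)] For $y\in\partial I^j$, $\Phi_s(y)$ is $Cm\mu$-Lipschitz in $y$ and $C\mu$-Lipschitz in $s$.
\end{enumerate}

We now add a collar to correct the boundary values. Place the origin at the center of $I^j$. Extend $\Phi_s$ to a map $\hat\Phi_s$ on $(1+2s\epsilon)I^j$ by setting, for $y\in\partial I^j$,
$$\hat\Phi_s\bigl((1+\tau\epsilon)y\bigr)=
\begin{cases}
\Phi_{s-\tau}(y)&0\le\tau\le s,\\
H_{i,\tau-s}(\chi(y))&s\le\tau\le2s.
\end{cases}$$
By (c), this is $Cm\mu$-Lipschitz on the collar, jointly in the point and in $s$. Define
$$H_{i,s}(\chi(x))=\hat\Phi_s\bigl((1+2s\epsilon)x\bigr),\qquad G_i=H_{i,1}.$$
This agrees with the existing definition on $\partial I^j$ and starts at $G_{i+1}\rho$. By (b),
$$\lambda_i\le\max\Bigl\{2\,\frac{1+2\epsilon}{1-4\epsilon}\,\lambda_{i+1},\ Cm\mu\Bigr\}\le\max\Bigl\{2\Bigl(1+\frac{12}m\Bigr)\lambda_{i+1},\ Cm\mu\Bigr\}.$$
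Since $\lambda_m\le\Lambda$ and $(1+12/m)^m\le e^{12}$, we get $\lambda_i\le C2^{m-i}m^{j-1}$. By (a), the homotopy $H_i$ satisfies a bound of the same form. This completes the induction.
\end{proof}

In the next theorem $Y$ need not be finite. This will matter in Section \ref{S:C}.

\begin{thm}[Lifting theorem]\label{lift}
Let $p:X\to Y$ be a rationally $n$-connected map from a finite complex to a CW complex, and let $\mathcal F$ be a finite set of maps of cubes to $Y$, closed under faces. There are an integer $q\ge1$ and a constant $C$ such that for every $m\ge8$ and every based $\mathcal F$-mosaic map $f:Q_m\to Y$, some $\alpha\in\pi_n(X)$ satisfies
$$p_*\alpha=q[f],\qquad|\alpha|\le C2^mm^{n-1}.$$
\end{thm}

\begin{proof}
We may assume that $X$ is simplicial and $p$ is an inclusion. The pair is $1$-connected, so we can deform the members of $\mathcal F$ of dimension at most one to Lipschitz maps into $X$, fixing the base point. Extend these deformations to the remaining members, compatibly with faces. This replaces $\mathcal F$ by a family to which Proposition \ref{model} applies, without changing $[f]$.

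The map $\pi:P(Q_0)\to Q_0^+$ is a rational homology equivalence of simply connected complexes, and so an isomorphism on $\pi_n\otimes\Q$. Hence there are $q\ge1$ and a based Lipschitz map $w:S^n\to P(Q_0)$ such that $\pi w$ represents $q$ times the inclusion $Q_0\subset Q_0^+$. Neither depends on $m$ or $f$.

Let $F:P(Q_m)\to X$ be the map associated to $f$, and put $\alpha=[F\rho^mw]$. In $Y$ there are based homotopies
$$F\rho^mw\simeq f^+\pi\rho^mw\simeq f^+D^m\pi w.$$
The last map represents $q[fD^m]=q[f]$. Lemma \ref{layers}, with $P_i=P(Q_i)$, gives the bound on $|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Represent $\beta$ by a simplicial map $Q_m\to Y$ with $m\ge8$ and $2^m\le CL$. Its composition with $Y\to W$ is mosaic with respect to a fixed family. Theorem \ref{lift}, applied to $X\to W$, gives the first assertion. The statement about subspaces follows immediately.

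For the statement about classes, take $W'$ as in Lemma \ref{finite}, and let $q'\ge1$ annihilate the kernel of $\pi_n(X)\to\pi_n(W')$. For some $k\ge1$, the classes $k\alpha$ and $k\beta$ have the same image in $\pi_n(W')$. If $|r\beta|\le L$, then $|kr\beta|\le CL$. The first assertion, applied to $W'$, gives a class $\alpha'$ with the same image as $qkr\alpha$ and with $|\alpha'|\le CL(\log L)^{n-1}$. Then $q'qkr\alpha=q'\alpha'$ has norm at most $C'L(\log L)^{n-1}$.
\end{proof}

\section{Distortion and torsion}\label{S:B}

We now turn to Manin's example. The reduced homology of $\tilde Z$ is torsion, so $\ph:Z\to T^3$ and $Y_0\to X_0$ are rational equivalences. The lift $\ph:\tilde Z\to\R^3$ has degree $2$ on each $3$-cell. It therefore induces zero on compactly supported cohomology $H^3_c(-;\Z/2)$. This property persists if we replace $Z$ by a homotopy equivalent finite simplicial $3$-complex and $\ph$ by a simplicial map, as we now do.

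\begin{lem}\label{parity}
Let $Q\subset\R^3$ be a cube of side $r$, let $z:Q\to\tilde Z$ be $\Lambda$-Lipschitz, and put $u=\ph z$. The set of $y\in\R^3$ for which $\deg(u,Q,y)$ is odd has measure at most $C(\Lambda)r^2$.
\end{lem}

\begin{proof}
By the Federer--Fleming deformation theorem \cite[Theorem 10.3.3]{ECHLPT}, we can write $\partial z_\#[Q]=w+\partial S$, where $w$ is a simplicial cycle and both $w$ and $S$ have mass at most $Cr^2$. The chain $z_\#[Q]-S$ determines a simplicial $3$-chain $c$ with $\partial c=w$. For almost every $y$ outside the image of $\ph_\#S$, which has measure at most $Cr^2$, the degree at $y$ is the coefficient in $\ph_\#c$ of the simplex $\sigma$ containing $y$.

Let $1_\sigma$ be the indicator cochain of $\sigma$. Modulo $2$ we have $\ph^*1_\sigma=\delta b_\sigma$ for a finitely supported cochain $b_\sigma$. Choose these $\Z^3$-equivariantly, so that each $2$-simplex lies in boundedly many of their supports. The coefficient of $\sigma$ in $\ph_\#c$ is congruent to $\langle b_\sigma,w\rangle$. It is therefore odd for at most $Cr^2$ simplices $\sigma$.
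\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $(t,x_1,x_2,x_3)$ for the coordinates on $T^4$. The bundle $X_0$ carries a $3$-form $\psi$ with integral one on the fiber and with $d\psi=-dt\,dx_1dx_2dx_3$. On $\tilde X_0$, the form $\psi+t\,dx_1dx_2dx_3$ is closed, and its integral computes classes in $\pi_3(X_0)\cong\Z$. For an $L$-Lipschitz sphere this integral is $O(L^4)$. Conversely, lifting $\partial[0,L]^4$ along a Lipschitz section over the $3$-skeleton of $T^4$ realizes the class $\pm L^4$. This proves the claim about $X_0$, and Theorem \ref{A} then gives the lower bound for $Y_0$.

For the upper bound, regard an $L$-Lipschitz sphere in $Y_0$ as a $C$-Lipschitz map on $\R^3$ which is constant outside $[0,L]^3$. Project it to $S^1\times Z$ and lift it to $(t,z):\R^3\to\R\times\tilde Z$. Put $u=\ph z$. Then $t$ and $u$ are $C$-Lipschitz, and we may assume that they vanish outside $[0,L]^3$. The image of the sphere in $\pi_3(X_0)$ is
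$$\int t\Jac(u)+O(L^3).$$
The error accounts for $\psi$ and for the fixed homotopies used in changing models. We must show that the integral is $O(L^4/\sqrt{\log L})$.

Let $u_r$ be the convolution of $u$ with a smooth radial mollifier $\eta$ at scale $r$. The Fourier transform satisfies $\hat\eta(\zeta)=1+O(|\zeta|^2)$ and decays rapidly. So Plancherel's theorem gives
$$\sum_{r\in2^\Z}\Bigl(r^{-2}\|u-u_r\|_2^2+r^2\|\nabla^2u_r\|_2^2\Bigr)\le C\|\nabla u\|_2^2\le CL^3.$$
Choose $r\in[L^{1/3},L^{2/3}]$ for which the summand is at most $CL^3/\log L$. The supports have volume $O(L^3)$, so by Cauchy--Schwarz,
\begin{equation}\label{flat}
r^{-1}\|u-u_r\|_1+r\|\nabla^2u_r\|_1\le CL^3/\sqrt{\log L}.
\end{equation}

For $x\in\R^3$, let $Q_x$ be the cube of side $r$ centered at $x$, and let $A_x$ be the first-order Taylor polynomial of $u_r$ at $x$. The straight-line homotopy between $u$ and $A_x$ on $\partial Q_x$ sweeps out volume at most $C\int_{\partial Q_x}|u-A_x|$. Away from the swept region the two maps have the same degree, and $A_x$ has odd degree on its image. Lemma \ref{parity} therefore gives
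$$r^3\,|\Jac(u_r)(x)|\le Cr^2+C\int_{\partial Q_x}|u-A_x|.$$
Integrate over $x$ in the support of $u_r$. For $|v|\le r$, Taylor's formula gives
$$\int|u(x+v)-A_x(x+v)|\,dx\le\|u-u_r\|_1+Cr^2\|\nabla^2u_r\|_1.$$
Combining this with \eqref{flat}, we get
$$\int|\Jac(u_r)|\le CL^3/r+CL^3/\sqrt{\log L}\le CL^3/\sqrt{\log L}.$$
Since $|t|\le CL$, it follows that $|\int t\Jac(u_r)|\le CL^4/\sqrt{\log L}$. Finally, replace the coordinates of $u$ by those of $u_r$ one at a time and integrate by parts. This gives
$$\Bigl|\int t\,\bigl(\Jac(u)-\Jac(u_r)\bigr)\Bigr|\le C\|u-u_r\|_1\le CrL^3\le CL^{11/3},$$
which completes the proof.
\end{proof}

\section{Spaces without Lipschitz distortion}\label{S:C}

Let $X$ be a finite complex, $\Gamma=\pi_1X$, and $V_j=\pi_j(X)\otimes\Q$ for $j\ge2$. Rationalize the fibration $X\to B\Gamma$ fiberwise \cite{BK}, and let
$$\cdots\to E_3\to E_2\to E_1=B\Gamma$$
be the Postnikov tower of the result. The fibration $E_j\to E_{j-1}$ has fiber $K(V_j,j)$ and is classified by a twisted $k$-invariant $k_j\in H^{j+1}(E_{j-1};V_j)$; see \cite[\S VI.5]{GJ}. Given a homomorphism $A\to\Gamma$, write $E_j^A$ for the pullback to $BA$. The tower \emph{splits over $A$} if all $k$-invariants of this pullback vanish.

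The map $X\to E_n$ is rationally $n$-connected. By Theorem \ref{lift}, to exhibit distortion in $X$ it is enough to construct mosaic maps to $E_n$ which represent large classes.

The first reduction is noted in the introduction of \cite{Man}; we include a proof.

\begin{lem}\label{delicate}
If $X$ has no Lipschitz distortion, then $\tilde X$ is rationally a finite product of odd-dimensional spheres, and every $V_j$ is elliptic.
\end{lem}

\begin{proof}
Suppose that some $k$-invariant of the tower of universal covers is nonzero, and let $k_n$ be the first. Then $\tilde E_{n-1}$ is a product of Eilenberg--MacLane spaces. Its rational homology is spanned by products of spherical classes, and hence by images of tori. So there is a map $T^{n+1}\to\tilde E_{n-1}$ on which $k_n$ evaluates to some $v\ne0$.

Lift this map to $\tilde E_n$ over the $n$-skeleton of the torus. The boundary of each unit cube of $\R^{n+1}$ then represents $\pm v$. We obtain maps $Q_m\to E_n$, mosaic for a fixed family, which represent $\pm2^{m(n+1)}v$. By Theorem \ref{lift},
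$$\LD_{\Q v}(L)\gtrsim L^{n+1}/(\log L)^{n^2-1},$$
a contradiction. Thus $\tilde X$ is rationally a product of Eilenberg--MacLane spaces. Its homology vanishes in high degrees, so $\bigoplus_jV_j$ is finite-dimensional and concentrated in odd degrees.

If $V_n$ is not elliptic, some $\alpha\in\pi_n(X)$ has unbounded orbit in $V_n$. For each $\gamma\in\Gamma$ and all large integers $R$, the class $\gamma\cdot R^n\alpha$ has norm at most $CR$, with $C$ independent of $\gamma$. So $\LD_{V_n}(L)$ is not $O(L^n)$.
\end{proof}

Let $U=\bigoplus U_j$ be a finite-dimensional rational representation of a group $A$, graded in odd degrees $j\ge3$. Let $K(U)=\prod K(U_j,j)$ be the standard simplicial model: a simplex is a normalized cocycle $\omega$ on a standard simplex, whose degree $j$ part takes values in $U_j$. For any $\Q A$-module $M$, sending an alternating form $\kappa$ to $\kappa(\omega\cup\dots\cup\omega)$ defines an $A$-equivariant quasi-isomorphism
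$$\Hom(\Lambda^*U,M)\to C^*(K(U);M),$$
where the source has zero differential. Consequently the spectral sequence of $EA\times_AK(U)\to BA$ with coefficients in $M$ degenerates, and
\begin{equation}\label{split}
H^*(EA\times_AK(U);M)\cong H^*\bigl(A;\Hom(\Lambda^*U,M)\bigr).
\end{equation}

\begin{prop}\label{nonsplit}
Suppose that $X$ satisfies the conclusions of Lemma \ref{delicate}. Let $A$ be $\Z^d$ or a finitely generated free group, with a homomorphism to $\Gamma$. If the tower does not split over $A$, then for some $n$,
$$\LD_{V_n}(L)\gtrsim\bigl(L/(\log L)^{n-1}\bigr)^{n+\theta},$$
where $\theta=1$ in the abelian case and $\theta=\frac12$ in the free case.
\end{prop}

\begin{proof}
Let $k_n$ be the first $k$-invariant which is nonzero over $A$, and put $U=\bigoplus_{j<n}V_j$. Then $E^A_{n-1}=EA\times_AK(U)$. A simplicial map from an ordered simplicial complex to its universal cover is a pair $(u,\omega)$, consisting of an $A$-valued function on the vertices and a $U$-valued cocycle. By \eqref{split}, $k_n$ is represented by a cocycle
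$$k(u,\omega)=\sum_{p,\ell}u^*e_{p,\ell}\cup\omega^{\cup\ell}.$$
Here $e_{p,\ell}$ is a normalized equivariant $p$-cocycle on $EA$. It takes values in the alternating $V_n$-valued $\ell$-linear forms on $U$ of total degree $n+1-p$. The terms with $p=0$ vanish, because $\tilde X$ is rationally a product of Eilenberg--MacLane spaces.

A lift of $(u,\omega)$ to the universal cover of $E_n^A$ is an $n$-cochain $\eta$ with $\delta\eta=k(u,\omega)$. Let $R=2^m$, and suppose that $(u,\omega)$ is defined on the triangulated cube $[0,R]^{n+1}$, with $u(0)=1$. On the boundary, which is $n$-dimensional, we may take $\eta=0$. The resulting map $Q_m\to E_n^A\to E_n$ represents, up to sign,
$$J(u,\omega)=\int_{[0,R]^{n+1}}k(u,\omega)\in V_n.$$
Fix invariant inner products on the spaces $V_j\otimes\R$. We first choose $(u,\omega)$ so that $\omega$ and the steps of $u$ are bounded and $\|J\|\gtrsim R^{n+\theta}$. We then round $\omega$ to make the map mosaic.

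Given homogeneous $w_1,\dots,w_\ell\in U$ of total degree $n+1-p$, write $\R^{n+1}=\R^p\times\prod_i\R^{\deg w_i}$. Let $\omega=\sum_iw_i\tau_i$, where $\tau_i$ is the cup product of the coordinate $1$-cocycles of the factor $\R^{\deg w_i}$.

Suppose that $A=\Z^d$. Elliptic representations are semisimple, and nontrivial irreducible representations of $\Z^d$ have no cohomology. So we may take $u^*e_{p,\ell}=\kappa_{p,\ell}(\delta u\cup\dots\cup\delta u)$, where $\kappa_{p,\ell}$ is an alternating $p$-form on $\Q^d$ with invariant values. Choose $p$, $\ell$, elements $a_i\in\Z^d$ and vectors $w_i$ with
$$v=\kappa_{p,\ell}(a_1,\dots,a_p)(w_1,\dots,w_\ell)\ne0,$$
and set $u(x)=\sum_{i\le p}x_ia_i$. The integrand is periodic, so the integral can be computed in the cohomology of the torus. This gives $J=\pm p!\,\ell!\,R^{n+1}v$.

Suppose that $A$ is free. We may assume that only terms with $p=1$ occur. For some $\ell$, the crossed homomorphism $c(\gamma)=e_{1,\ell}(1,\gamma)$ is not a coboundary. Let $c_0$ be the real cocycle in its class which minimizes $\sum_s\|c_0(s)\|^2$, where $s$ runs over the generators and their inverses. Then $c_0\ne0$, $c-c_0$ is bounded, and $\sum_sc_0(s)=0$.

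Along the simple random walk, $c_0$ is thus a martingale whose mean square grows linearly. Hence for large $R$ there are a path $1=\gamma_0,\dots,\gamma_R$ and vectors $w_i$, taken from a fixed homogeneous basis, with $\|c(\gamma_R)(w_1,\dots,w_\ell)\|\gtrsim\sqrt R$. Set $u(x)=\gamma_{x_1}$. The integral splits as a product over $[0,R]\times[0,R]^n$, and
$$J=\pm\ell!\,R^n\,c(\gamma_R)(w_1,\dots,w_\ell).$$

It remains to round. Write $\omega=\delta\xi$ on the cube, and fix a graded lattice $\mathcal L\subset U$. For a simplex $\sigma$, let $u(\sigma)$ be the value of $u$ at its first vertex, and let $\xi'(\sigma)$ be a point of $u(\sigma)\mathcal L$, in the appropriate degree, nearest to $\xi(\sigma)$. Since $A$ acts by isometries, $\xi'-\xi$ is uniformly bounded. Hence so is $\omega'=\delta\xi'$.

On a unit cube with corner $x$, the function $u(x)^{-1}u$ takes values in a fixed finite set $S\subset A$. The cocycle $u(x)^{-1}\omega'$ takes values in a bounded subset of the lattice $\sum_{s\in S}s\mathcal L$. So the map $Q_m\to E_n$ defined by $(u,\omega')$ and $\eta=0$ is mosaic for a family independent of $R$.

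The cochains $u^*e_{p,\ell}$ are bounded. By the Leibniz rule, $k(u,\omega')-k(u,\omega)$ is therefore the coboundary of a bounded cochain, and
$$J(u,\omega')=J(u,\omega)+O(R^n).$$
Theorem \ref{lift} now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An $L$-Lipschitz $n$-sphere has volume $O(L^n)$, so (2) implies (1).

Assume (1). By Lemma \ref{delicate} and Proposition \ref{nonsplit}, the tower splits over every $\Z^d\subseteq\Gamma$, and also over a finitely generated free group surjecting onto $\Gamma$. The latter splitting identifies the representation $H_*(\tilde X;\Q)$ with $\Lambda^*(\bigoplus_jV_j)$, which is elliptic. This proves (3).

Assume (3), and let $M=\ell^\infty(\Gamma)$. Since $X$ is finite, $H^*(X;M)$ is the cohomology of the bounded cellular cochains on $\tilde X$. Let $\mathcal P$ be the family of peripheral subgroups. A theorem of Mineyev and Yaman, reproved by Franceschini \cite{Fra}, states that for a relatively hyperbolic pair the comparison map
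$$H^p_b(\Gamma,\mathcal P;M)\to H^p(\Gamma,\mathcal P;M)$$
is onto for every $p\ge2$ and every bounded coefficient module. Our $M$ is relatively injective over $\Gamma$ and its subgroups, so their bounded cohomology with coefficients in $M$ vanishes in positive degrees. By the long exact sequence, the left side vanishes for $p\ge2$, and so the right side does too.

Choose a free abelian subgroup $A_P$ of finite index in each $P\in\mathcal P$. The long exact sequence and the transfer now show that
\begin{equation}\label{inj}
H^p(\Gamma;M)\to\bigoplus_PH^p(A_P;M)\quad\text{is injective for }p\ge2.
\end{equation}

Consider the spectral sequence
$$H^p\bigl(\Gamma;H^q(\tilde X;\R)\otimes M\bigr)\Rightarrow H^{p+q}(X;M).$$
By ellipticity, each coefficient module is isomorphic to a finite sum of copies of $M$, so \eqref{inj} applies to it. The corresponding spectral sequences for the groups $A_P$ degenerate, because the tower splits over them. Every differential lands in a column $p\ge2$. By induction on the page, the spectral sequence for $\Gamma$ degenerates as well.

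The column $p=0$ consists of the classes in $H^*(\tilde X;\R)$ with bounded orbit, that is, of all classes. Thus every class in $H^n(\tilde X;\R)$ is represented by a bounded cocycle. By the deformation theorem, its value on a sphere is at most a constant times the volume of that sphere. Since $\tilde X$ is rationally a product of odd spheres, $V_n$ injects into $H_n(\tilde X;\Q)$, and (2) follows.
\end{proof}

\end{document}
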